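\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Tr{\mathrm{Tr}}
\def\st{\mathrm{st}}
\DeclareMathOperator{\vol}{vol}

\title[Minimal Resultant and Instability]{Minimal Resultant and Order of Instability of Self Maps of Projective Space Over a Number Field or Function Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{37P05, 14L24, 37P45, 11S15}
\keywords{resultant, conductor, minimality, semi-stable reduction, wild ramification}

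\begin{document}

\begin{abstract}
Szpiro, Tepper and Williams proved that a presentation of a self map with semi-stable reduction has minimal resultant. The converse fails over a discretely valued field, and we determine by how much. For maps of $\PP^n$ given by forms of degree $d$, we show that the valuation of the minimal resultant exceeds its semi-stable value by at most $d^n(nd-1+\gcd(n+1,d-1))/2$, and that this bound is attained for every $n$ and $d$. The bound holds if the residue characteristic $p$ is zero or larger than $\max\{d,(nd+n+1)/2\}$. For every other $p$ there is no bound in terms of $n$ and $d$ alone. For those $p$ we prove, in mixed characteristic, a bound linear in the valuation of $p$, whose slope is optimal for infinitely many $d$ in each dimension. As an application we bound the minimal resultant in terms of its semi-stable value and the conductor, with the optimal coefficient of the conductor.
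\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The minimal resultant and instability}
A semi-stable Weierstrass equation is minimal. A minimal equation need not be semi-stable, but the classification of Kodaira and N\'eron shows that it cannot be far from it (see \cite{TateAlg}).

\begin{thm}\label{elliptic}
Let $E$ be an elliptic curve over a discretely valued field whose residue field is perfect of characteristic different from $2$ and $3$. Its minimal discriminant $\Delta$ satisfies
$$0\le v(\Delta)-\max\{0,-v(j(E))\}\le 10.$$
The value $0$ characterizes semi-stable reduction, and the value $10$ occurs.
\end{thm}

For a self map $\varphi$ of $\PP^n$ the discriminant is replaced by the resultant. Szpiro, Tepper and Williams showed that semi-stable reduction, in the sense of geometric invariant theory, implies minimality of the resultant. They did this first for maps of degree $2$ on $\PP^1$ \cite[Section 5]{STW1}, and then in every degree and dimension \cite{STW2}. Over a complete \emph{algebraically closed} field the converse was proved by Rumely for $n=1$ \cite{Rumely1,Rumely2}, and by Gotou and Okuyama in general \cite{GO}. Over a discretely valued field the converse is false. In that setting, for $n=1$, Bruin and Molnar \cite{BM} and Rumely \cite{Rumely1} give algorithms for finding a minimal presentation, and the papers \cite{Rumely1,Benedetto,Faber} bound the degree of an extension over which semi-stable or good reduction is reached.

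In this paper we prove the full dynamical analog of Theorem \ref{elliptic}. A presentation $\Phi$ of $\varphi$ has an \emph{order of instability} $\iota(\Phi)\ge0$, read off from the valuations of its invariants, which vanishes exactly when the reduction of $\Phi$ is semi-stable (Definition \ref{defiota}). Write $R_\Phi$ for the valuation of its resultant and $R_\varphi$ for the valuation of the minimal resultant. If $\varphi$ is given by forms of degree $d\geq2$, put
$$g=\gcd(n+1,d-1),\qquad C=\frac{nd-1+g}{2}.$$
Call a prime $p$ \textbf{small} if $p\le\max\{d,(nd+n+1)/2\}$. For $n=1$ this means $p\le d$.

\begin{thm}\label{main}
Let $K$ be a discretely valued field with perfect residue field of characteristic $p\ge0$, and suppose that $p$ is not a small prime. Then every presentation $\Phi$ of a morphism $\varphi:\PP^n_K\to\PP^n_K$ of degree $d\ge2$ satisfies
$$d^n\bigl(\iota(\Phi)-C\bigr)\ \le\ R_\Phi-R_\varphi\ \le\ d^ng\lfloor\iota(\Phi)/g\rfloor .$$
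In particular, $\Phi$ is minimal if $\iota(\Phi)<g$, and is not minimal if $\iota(\Phi)>C$. For every $K$, $n$ and $d$ there is a minimal presentation with $\iota(\Phi)=C$.
\end{thm}

The case $\iota(\Phi)=0$ is the theorem of \cite{STW1,STW2}. The inequality on the right is elementary and holds for all $p$. It combines the argument of \cite{STW2} with a congruence that appears for $n=1$ in \cite[Lemma 3.1]{BM}. The substance of the theorem is the inequality on the left and its sharpness.

We also prove the following.

\begin{itemize}
\item The hypothesis on $p$ is exactly what is needed. For each small prime $p$, minimal presentations have unbounded order of instability, both over any fixed $K$ of characteristic $p$ and as $v(p)\to\infty$ in characteristic $0$ (Theorem \ref{range}).
\item If $K$ has characteristic $0$ and $p>0$, then minimal presentations satisfy
$$\iota(\Phi)\le C+(d-1)S_p(n)\,v(p),\qquad S_p(n)=\frac{s_p(1)+\dots+s_p(n)}{p-1},$$
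where $s_p(i)$ is the sum of the digits of $i$ in base $p$ (Theorem \ref{wild}). The coefficient of $v(p)$ is optimal for all $d$ when $n+1$ is a power of $p$, and for an arithmetic progression of $d$ for every $n$ and $p$ (Example \ref{wildsharp}).
\item Over a number field, or a function field of characteristic $0$, the minimal resultant is bounded in terms of its semi-stable value and the conductor. The coefficient $d^nC$ of the conductor is optimal (Corollary \ref{global}).
\end{itemize}

\subsection{Setup and Notation}
Fix $n\ge1$ and $d\ge2$, and put $N=n+1$. Until Section \ref{conductor}, $K$ is a field with a valuation $v$ such that $v(K^\times)=\Z$. Its valuation ring is $\mathcal O$, a uniformizer is $\pi$, and the residue field $\kappa$ is perfect of characteristic $p\ge0$. Completing $K$ does not change the minimal resultant, and all our examples are defined over the original field. So we assume that $K$ is complete. We extend $v$ to $\bar K$, put $|a|=e^{-v(a)}$, and fix a compatible system of powers $\pi^x\in \bar K$ for $x\in\Q$. We write $V=K^N$ and $V_L=V\otimes_KL$.

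\section{Background}

\subsection{The group action and its invariants}
Let $W$ be the affine space over $\Z$ of $N$-tuples $F=(F_0,\dots,F_n)$ of forms of degree $d$ in $X_0,\dots,X_n$. The group $\GL_N$ acts by $F^\Gamma=\Gamma^{-1}\circ F\circ\Gamma$. An \textbf{invariant} will mean a homogeneous element of $\Z[W]^{\SL_N}$ of positive degree. The Macaulay resultant $\rho$ is an invariant of degree $Nd^n$, and $F$ defines a morphism of $\PP^n$ exactly when $\rho(F)\ne0$.

We use the terminology of \cite{STW1}. A choice of coordinates on $\PP^n_K$ turns a morphism $\varphi$ into a point $\Phi\in\PP(W)(K)$, called a \textbf{presentation}. A lift $F\in W(K)$ of $\Phi$ is a \textbf{model}. Let $v(F)$ be the least valuation of a coefficient of $F$, and set
$$R_\Phi=v(\rho(F))-Nd^nv(F),\qquad R_\varphi=\min_{\Gamma\in\GL_N(K)}R_{\Phi^\Gamma}.$$
The presentation $\Phi$ is \textbf{minimal} if $R_\Phi=R_\varphi$.

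By Seshadri \cite{Seshadri}, the ring of invariants is finitely generated, and a point of $W$ over a field is semi-stable if and only if some invariant does not vanish on it.

\begin{definition}\label{defiota}
Let $c(F)=N\min_J v(J(F))/\deg J$, where $J$ runs over the invariants, or equivalently over a finite set of generators. The \textbf{order of instability} of $\Phi$ is
$$\iota(\Phi)=c(F)-Nv(F).$$
We write $\delta(\varphi)$ for the least value of $\iota$ on the presentations of $\varphi$ over $K$.
\end{definition}

Local terms of this kind occur in the theory of heights on quotients; see \cite{Maculan}. Taking $v(F)=0$, we see that $\iota(\Phi)\ge0$, with equality if and only if the reduction of $\Phi$ is semi-stable. The same definition and remark apply over extensions of $K$.

Writing $\Gamma$ as a scalar times an element of $\SL_N(\bar K)$ gives
$$v(J(F^\Gamma))=v(J(F))+\frac{(d-1)\deg J}{N}\,v(\det\Gamma).$$
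Hence $c(F^\Gamma)=c(F)+(d-1)v(\det\Gamma)$. Moreover, the \textbf{stable resultant} $R^{\st}_\varphi=v(\rho(F))-d^nc(F)\ge0$ depends neither on the model and presentation, nor on the ground field. We obtain
\begin{gather}
R_\Phi=R_\varphi^{\st}+d^n\iota(\Phi),\qquad R_\varphi=R_\varphi^{\st}+d^n\delta(\varphi),\label{stable}\\
\iota(\Phi^\Gamma)-\iota(\Phi)\in(d-1)v(\det\Gamma)+N\Z\subset g\Z\qquad\text{for }\Gamma\in\GL_N(K).\label{cong}
\end{gather}

The semi-stable reduction theorem (see \cite{Levy} and \cite[Chapters 3 and 4]{Maculan}) reads as follows.

\begin{thm}\label{potential}
Every $\varphi$ has a presentation with $\iota=0$ over some finite extension of $K$.
\end{thm}

Thus $R_\varphi^{\st}$ is the valuation of the minimal resultant over $\bar K$. It vanishes exactly when $\varphi$ has potential good reduction.

\subsection{Norms}
Let $L/K$ be finite. A \textbf{norm over $L$} is an ultrametric norm on the $L$-vector space $V_L$. A basis $u_0,\dots,u_n$ is \textbf{orthogonal} for $\alpha$ if $\alpha(\sum X_iu_i)=\max|X_i|\alpha(u_i)$. The real numbers $x_i=-\log\alpha(u_i)$ are then the \textbf{weights} of the basis. We use the following standard facts; see \cite[Sections 1--3]{BE} and \cite[3.2]{BT}.

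\begin{quote}
{\bf (1)} A norm has an orthogonal basis, which can be chosen to contain a basis of a given subspace. Any two norms have a common orthogonal basis.

{\bf (2)} The formula above extends $\alpha$ to $V_{\bar K}$, independently of the orthogonal basis. We identify $\alpha$ with this extension.

{\bf (3)} Let $\Gamma$ be the matrix with columns $u_i$. The minimum over all bases of $v(\det\Gamma)+\sum\log\alpha(u_i)$ is attained exactly by the orthogonal ones. We denote it by $\vol\alpha$. It is increasing in $\alpha$, and it is the sum of the volumes of the induced norms on a coordinate subspace and on the quotient.

{\bf (4)} The norms over $L$ form a complete CAT(0) space, the extended building of $\GL_N(L)$. Its segments are obtained by moving the weights of a basis linearly. A finite group of isometries preserving a non-empty closed convex subset fixes a point of that subset.
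\end{quote}

\section{Minimality}

\subsection{The Order of Instability of a Norm}
Following Rumely \cite{Rumely1}, and \cite{SW,GO} in higher dimension, we extend $\iota$ from presentations to the building. A \textbf{monomial} $\chi=(i,I)$ refers to the term $X^I$ of the component $F_i$. It defines a linear form
$$\chi(x)=\langle I,x\rangle-x_i$$
on $\R^N$. Adding $s$ to every coordinate of $x$ adds $(d-1)s$ to $\chi(x)$.

Fix a model $F$ of $\varphi$. For a norm $\alpha$, put
$$\|F\|_\alpha=\sup_{0\ne y\in V_{\bar K}}\frac{\alpha(F(y))}{\alpha(y)^d},\qquad
\iota(\alpha)=c(F)+N\log\|F\|_\alpha+(d-1)\vol\alpha .$$
Let $\Gamma$ be the matrix of an orthogonal basis $(u_i)$ with weights $x$, and let $a_\chi$ be the coefficients of $F^\Gamma$. Then
$$\log\|F\|_\alpha=\max_\chi\,(\chi(x)-v(a_\chi)).$$
One inequality is the ultrametric inequality. For the other, evaluate at vectors whose coordinates have valuations close to $-x_i$ and generic residues. Such vectors exist over tamely ramified extensions of the field over which $\alpha$ is defined, so \emph{the supremum can be computed over these extensions}. We get
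\begin{equation}\label{formula}
\iota(\alpha)=c(F^\Gamma)+N\max_\chi\bigl(\chi(x)-v(a_\chi)\bigr)-(d-1)\sum x_i .
\end{equation}
The monomials attaining the maximum are called \textbf{leading}.

If $x=0$, then $\iota(\alpha)=\iota(\Phi^\Gamma)$. If $x$ is rational, then $\iota(\alpha)$ is the order of instability of the presentation in the orthonormal basis $(\pi^{-x_i}u_i)$, whose coefficients are $\pi^{-\chi(x)}a_\chi$. By continuity $\iota(\alpha)\ge0$ always. The function $\iota$ is convex and is unchanged when $\alpha$ is multiplied by a constant. Since $d>1$, we may always scale $\alpha$ so that $\|F\|_\alpha=1$.

\begin{definition}
Let $\nu(\varphi)$ be the infimum of $\iota(\alpha)$ over all norms $\alpha$ over $K$. Equivalently,
\begin{equation}\label{nu}
\nu(\varphi)=c(F)+(d-1)\inf\{\vol\alpha:\ \alpha\text{ is a norm over }K,\ \|F\|_\alpha\le1\}.
\end{equation}
\end{definition}

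\begin{lemma}\label{attained}
The infimum is attained by a norm with rational weights and $\|F\|_\alpha=1$.
\end{lemma}
\begin{proof}
For a fixed basis we minimize $c(F^\Gamma)-(d-1)\sum x_i$ on the polyhedron given by the inequalities $\chi(x)\le v(a_\chi)$. The function is non-negative there, so its minimum is attained on a minimal face. Such a face is an affine space cut out by some of the equations $\chi(x)=v(a_\chi)$. By Cramer's rule it contains a point of $q^{-1}\Z^N$, for an integer $q$ depending only on $n$ and $d$. As the basis varies, the minima are non-negative elements of $c(F)+q^{-1}\Z$, so there is a least one. For the corresponding norm $\|F\|_\alpha=1$, since otherwise scaling would lower the volume.
\end{proof}

In the next lemma we allow spaces of dimension one, on which $\nu=0$.

\begin{lemma}\label{additive}
Suppose that $V=V'\oplus V''$ and $F(y',y'')=(F'(y'),F''(y''))$. Then $\nu(\varphi)=\nu(\varphi')+\nu(\varphi'')$.
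\end{lemma}
\begin{proof}
Let $m_L(F)$ be the infimum in (\ref{nu}), taken over the norms over $L$. If $\|F\|_\alpha\le1$, then the same inequality holds for $F'$ with the restricted norm, and for $F''$ with the quotient norm. Conversely, we may take the orthogonal sum of norms on $V'$ and $V''$. So $m_L$ is additive. By Theorem \ref{potential}, $c(F)=-(d-1)m_L(F)$ for all large $L$, so $c$ is additive as well.
\end{proof}

\subsection{Local Minimality Conditions}
The constant $C$ is the cost of replacing a norm by a presentation.

\begin{prop}\label{rounding}
For every $p$, we have $\nu(\varphi)\le\delta(\varphi)\le\nu(\varphi)+C$.
\end{prop}
\begin{proof}
The first inequality is clear. Let $\alpha$ be a norm over $K$ with $\|F\|_\alpha=1$. After multiplying the vectors of an orthogonal basis by powers of $\pi$ and reordering, we have $x_0\le\dots\le x_n\le x_0+1$. Continue the sequences by $u_{i+N}=\pi u_i$ and $x_{i+N}=x_i+1$, and put $S=x_0+\dots+x_n$.

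For $0\le j\le n$, let $\Phi_j$ be the presentation in the orthogonal basis $u_j,\dots,u_{j+n}$. The weights of this basis have sum $S+j$, and the coefficients of $F$ in it satisfy $v(a_\chi)\ge dx_j-x_{j+n}$. Hence (\ref{formula}) gives
$$\iota(\Phi_j)-\iota(\alpha)\le N(x_{j+n}-dx_j)+(d-1)(S+j).$$
Since $\sum_jx_{j+n}=S+n$, the mean over $j$ of the right side is
$$(S+n)-dS+(d-1)(S+n/2)=n(d+1)/2.$$

By (\ref{cong}), the numbers $\iota(\Phi_j)-\min_i\iota(\Phi_i)$ are non-negative multiples of $g$. Modulo $N$ they are congruent to $(d-1)j$ plus a constant, so they take each of the values $0,g,\dots,N-g$ equally often. Their mean is therefore at least $(N-g)/2$. We conclude that
$$\min_j\iota(\Phi_j)\le\iota(\alpha)+\frac{n(d+1)-(N-g)}2=\iota(\alpha)+C.\qedhere$$
\end{proof}

For lower bounds we need to reduce arbitrary conjugations to diagonal ones.

\begin{lemma}\label{diagonal}
Let $\alpha$ be a norm over $K$, with an orthogonal basis whose weights $x_i$ are distinct modulo $\Z$. For every norm $\gamma$ over $K$ there is $w\in\R^N$ such that
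$$\iota(\gamma)\ge\iota(\alpha)+N\max_{\chi\ \mathrm{leading}}\chi(w)-(d-1)\sum w_i.$$
If $\gamma$ has an orthonormal basis over $K$, then we can take $x+w\in\Z^N$.
\end{lemma}
\begin{proof}
Let $(u_i)$ be the given basis, and let $(u_i')$ be orthogonal for both norms. In the expansion of a vector $u'_j$ in the basis $(u_i)$, exactly one term has the largest $\alpha$-norm. By orthogonality, different vectors $u'_j$ have this term in different positions. After scaling and reordering, $\alpha(u_i'-u_i)<\alpha(u_i)$ for all $i$. Such a change of basis alters $F$ by a tuple of norm less than $\|F\|_\alpha$. So it preserves the leading monomials and the valuations of their coefficients. Let $x+w$ be the weights of $(u_i')$ for $\gamma$, and apply (\ref{formula}) to both norms in this basis.
\end{proof}

\section{Semi-stability}

\textit{In this section $p$ is either zero or a prime that is not small.} In the second case, $p>d$ and $n(d+1)\le2p-2$. We show that $\nu(\varphi)=0$. For hypersurfaces in residue characteristic zero, a corresponding statement is due to Stern and Wewers \cite{SW}.

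\subsection{The Kempf Flag}
Let $U=\bar\kappa^N$, so that $W(\bar\kappa)=\mathrm{Sym}^d(U^*)\otimes U$. A grading of $U$ induces a grading of $W(\bar\kappa)$. If the grading is diagonal with weights $\lambda_i$, then the monomial $\chi$ has weight $-\chi(\lambda)$.

Our first lemma is a form of the weak Lefschetz property of monomial complete intersections; compare \cite{Cook}. We include a proof, because the exact range of $p$ matters.

\begin{lemma}\label{lefschetz}
Let $A\in\mathfrak{gl}(U)$ be nilpotent, and choose a Jordan basis. Let $h$ be the grading that gives each chain $u,Au,\dots,A^lu$ the weights $l,l-2,\dots,-l$. Then the kernel of $A$ on $W(\bar\kappa)$ is contained in the sum of the spaces of $h$-weight $\le0$.
\end{lemma}
\begin{proof}
Since $d!$ is invertible, $W(\bar\kappa)$ embeds equivariantly in $(U^*)^{\otimes d}\otimes U$. This space is a direct sum of tensor products of chains. Each summand has the form
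$$B=\bar\kappa[t_0,\dots,t_d]/(t_0^{l_0+1},\dots,t_d^{l_d+1}),\qquad T:=\sum l_i\le n(d+1).$$
Here $A$ acts as multiplication by $\ell=\sum t_i$, and the part $B_j$ of degree $j$ has weight $T-2j$. We must show that $\ell$ is injective on $B_j$ when $2j<T$.

A non-zero homogeneous element of degree less than $T$ has non-zero product with some $t_i$. So it suffices to treat $j=\lceil T/2\rceil-1$. Then $s=T-2j$ is $1$ or $2$, and $(j+1)!$ is invertible in $\kappa$.

Define $E=\sum E_i$, where $E_i$ acts on the $i$-th factor by $t_i^a\mapsto a(l_i-a+1)t_i^{a-1}$. Then $E\ell-\ell E$ acts on $B_a$ as $T-2a$. Suppose that $b\in B_j$ and $\ell b=0$. Induction gives
$$\ell E^ib=-i(s+i-1)E^{i-1}b,$$
and the scalars are invertible for $1\le i\le j$. Since $E^jb\in B_0$, it follows that $b$ is a scalar multiple of $\ell^j$. But $\ell^{j+1}\ne0$, because $j+1\le T$ and the multinomial coefficients are invertible. Hence $b=0$.
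\end{proof}

Let $f\in W(\kappa)$ be non-zero and unstable. For a non-trivial rational grading $\lambda$ of $U$ with $\sum\lambda_i=0$, let $m(\lambda)$ be the least weight occurring in $f$, and let $\|\lambda\|^2=\sum\lambda_i^2$. Kempf \cite{Kempf} proves that $m(\lambda)/\|\lambda\|$ attains a positive maximum, and that all maximizing gradings define the same decreasing filtration of $U$, up to scaling of the weights. As $\kappa$ is perfect, one of them is defined over $\kappa$. We call this filtration the \textbf{Kempf flag} of $f$.

\begin{prop}\label{kempf}
The stabilizer group scheme of $f$ in $\GL_N$ preserves the Kempf flag.
\end{prop}

The scheme $Z$ in the proof goes back to Ramanan and Ramanathan \cite{RR}. The usual low height hypothesis for such questions \cite{IMP} would read $p>n(d+1)$, which is about twice our bound.

\begin{proof}
Work over $\bar\kappa$. Fix a maximizing grading $\lambda$, put $m=m(\lambda)$, and let $f_m\ne0$ be the component of $f$ of weight $m$. Each flag $y$ of the same type as the Kempf flag defines a subspace $W_{\ge m}(y)$. Let $Z$ be the closed subscheme of the flag variety on which $f\in W_{\ge m}(y)$. By Kempf's theorem $Z$ has a single point. The stabilizer of $f$ acts on $Z$, so it is enough to show that the tangent space of $Z$ is zero.

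A tangent vector is an element $A'\in\mathfrak{gl}(U)$, with only negative $\lambda$-weights, such that $A'f\in W_{\ge m}$. Suppose that $A'\ne0$, and let $A$ be its component of lowest weight $-r$. Taking components of weight $m-r$ gives $Af_m=0$.

Choose a Jordan basis of $A$ that is homogeneous for $\lambda$, and let $h$ be as in Lemma \ref{lefschetz}. Along each chain the $\lambda$-weights drop by $r$, so $\sum\lambda_ih_i=\frac r2\sum h_i^2>0$. Therefore $\|\lambda-\epsilon h\|<\|\lambda\|$ for small rational $\epsilon>0$. By the lemma, $f_m$ has only $h$-weights $\le0$. Hence $m(\lambda-\epsilon h)\ge m$ for small $\epsilon$. This contradicts the choice of $\lambda$.
\end{proof}

\subsection{Semi-stable Norms}

\begin{thm}\label{tame}
If $p$ is not a small prime, then $\nu(\varphi)=0$. Consequently $\delta(\varphi)\le C$.
\end{thm}
\begin{proof}
Take $\alpha$ as in Lemma \ref{attained}, with an orthogonal basis whose weights lie in $q^{-1}\Z\cap[0,1)$. Let $f$ be the reduction of the model with coefficients $\pi^{-\chi(x)}a_\chi$. Its monomials are the leading ones, and they satisfy $\chi(x)=v(a_\chi)\in\Z$. So $f$ is defined over $\kappa$. It is fixed by the group scheme $\mu_q$, acting on the $i$-th basis vector through the character $qx_i$.

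Suppose that $\iota(\alpha)>0$. Then $f$ is unstable. By Proposition \ref{kempf}, each subspace in its Kempf flag is the sum of its intersections with the character spaces of $\mu_q$. These spaces are the coordinate blocks on which $x_i$ is constant. So a block diagonal change of basis over $\kappa$ makes the flag a coordinate flag.

Lift this change of basis to a block diagonal matrix in $\GL_N(\mathcal O)$. The lift commutes with $\mathrm{diag}(\pi^{x_i})$ and gives a new orthogonal basis of $\alpha$ with the same weights. In the new basis there is $w\in\Q^N$, with $\sum w_i=0$, such that $\chi(w)<0$ for all leading monomials. By (\ref{formula}), replacing $x$ by $x+\epsilon w$ lowers $\iota$, a contradiction. So $\nu(\varphi)=0$, and Proposition \ref{rounding} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{stable}), $R_\Phi-R_\varphi=d^n(\iota(\Phi)-\delta(\varphi))$. We have $0\le\delta(\varphi)\le C$, and $\iota(\Phi)-\delta(\varphi)\in g\Z$ by (\ref{cong}). This gives both inequalities. The last assertion is Example \ref{extremal} below.
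\end{proof}

\section{Building Extremal Examples}

\subsection{The Constant}

\begin{eg}\label{extremal}
Let $K$ be arbitrary, and put $b_i=1+\lfloor(i+1)(d-1)/N\rfloor$. The presentation $\Phi$ with model
$$F=\bigl(\pi^{b_0}X_1^d,\ \pi^{b_1}X_2^d,\ \dots,\ \pi^{b_{n-1}}X_n^d,\ X_0^d\bigr)$$
is minimal, has $\iota(\Phi)=C$, and defines a map with potential good reduction.
\end{eg}
\begin{proof}
Define $b_i$ by the same formula for all $i\in\Z$. The sequence is non-decreasing, with $b_n=d$ and $b_{i+N}=b_i+d-1$. Put $x_i=\sum_{k\ge1}b_{i-k}d^{-k}$. This sequence is strictly increasing, and
$$x_{i+N}=x_i+1,\qquad dx_{i+1}-x_i=b_i,\qquad dx_0-x_n=0.$$
In particular $x_0,\dots,x_n$ are rational and distinct modulo $\Z$. The classical identity $\sum_{k=1}^{n}\lfloor k(d-1)/N\rfloor=(n(d-2)+g-1)/2$ gives
$$(d-1)(x_0+\dots+x_n)=b_0+\dots+b_{n-1}=C.$$

Let $\alpha$ be the norm for which the standard basis is orthogonal with weights $x_0,\dots,x_n$. In the associated orthonormal basis, $F$ becomes $(X_1^d,\dots,X_n^d,X_0^d)$. So $\varphi$ has potential good reduction, $\iota(\alpha)=0$, and all $N$ monomials of $F$ are leading. Now (\ref{formula}) gives $\iota(\Phi)=c(F)=C$.

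Let $\Psi$ be any presentation of $\varphi$ over $K$. By Lemma \ref{diagonal} there are $w_i\equiv-x_i\pmod\Z$ such that
$$\iota(\Psi)\ge NM-(d-1)\sum w_i=(d-1)\sum z_i,$$
where
$$M=\max_{i\in\Z/N}(dw_{i+1}-w_i)\in\Z,\qquad z_i=\frac M{d-1}-w_i.$$
Taking $w_{i+1}$ maximal shows that $M\ge(d-1)\max w_i$. So each $z_i$ is non-negative, and hence at least its fractional part.

Let $j$ be the least integer with $x_j+M/(d-1)\ge0$. The fractional parts of the $z_i$ are the numbers $x_i+M/(d-1)$ for $j\le i\le j+n$. Therefore
$$\iota(\Psi)\ge C+(d-1)j+NM.$$
Finally, $\sum_{k\ge1}(b_{j-k}+M)d^{-k}=x_j+M/(d-1)\ge0$. Since $(b_i)$ is non-decreasing and unbounded below, this forces $b_{j-1}+M\ge1$. That is, $M\ge-\lfloor j(d-1)/N\rfloor$. So $(d-1)j+NM\ge0$, and $\iota(\Psi)\ge C$.
\end{proof}

\subsection{The Residue Characteristic}

\begin{thm}\label{range}
There is $\eta>0$, depending only on $n$ and $d$, with the following property. If the residue characteristic $p$ of $K$ is a small prime, then
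$$\sup_\varphi\delta(\varphi)\ge\eta\,v(p).$$
In particular the supremum is infinite if $K$ has characteristic $p$.
\end{thm}

\begin{proof}
It suffices to prove this for $\nu$. By Lemma \ref{additive}, adding a variable $X$ with component $X^d$ does not change $\nu$. So we may lower $n$, as long as $p$ stays small. If $p\le d$, we take $n=1$. If $p>d$, we may assume $n\le p-1$, because $(p-1)(d+1)\ge2p-1$. In both cases $N\le p$.

We will construct $f\in W(\F_p)$ with three properties.
\begin{quote}
{\bf (a)} For $x=(0,1/p,\dots,n/p)$, the values $\chi(x)$ on the monomials of $f$ are congruent to each other modulo $\Z$.\\
{\bf (b)} If $w\in\R^N$ and $\sum w_i=0$, then $\chi(w)\ge0$ for some monomial of $f$.\\
{\bf (c)} $f$ is unstable.
\end{quote}

Suppose that $f$ is given. Add a rational constant to the coordinates of $x$, so that the values in (a) become integers. Let $\alpha$ be the norm for which the standard basis is orthogonal with these weights. Lift $f$ to $\tilde f\in W(\Z)$ with the same monomials. Multiply the coefficient of each $\chi$ in $\tilde f$ by $\pi^{\chi(x)}$, and add $\pi^M(X_0^d,\dots,X_n^d)$. Call the result $F$.

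The resultant $\rho(F)$ is a monic polynomial in $\pi^M$, so it is non-zero for large $M$. In the orthonormal basis, $F$ becomes $\tilde f+\pi^MG$ with $G$ independent of $M$. For large $M$ the leading monomials are those of $f$. The bound in Lemma \ref{diagonal} is unchanged when a constant is added to $w$, so (b) gives $\nu(\varphi)=\iota(\alpha)$. By (c), every invariant of $\tilde f$ is an integer divisible by $p$. If the invariants are generated in degrees $\le D$, then
$$\nu(\varphi)=c(\tilde f+\pi^MG)\ge\frac ND\min\{v(p),\,M+v(G)\}.$$
Letting $M$ grow proves the theorem. It remains to construct $f$.

\medskip
\noindent\textbf{First case} ($n=1$ and $p\le d$). Write $d=kp+r$ with $0\le r<p$, and put $H=(X_0^p-X_1^p)^k=(X_0-X_1)^{kp}$. Take
$$f=(H,0)\ \text{ if }r=0,\qquad f=HX_0^{r-1}\cdot(X_0,X_1)\ \text{ if }r\ge1.$$
Property (a) is clear. For (b), use the term $X_0^{kp}$ of $H$ when $w=(1,-1)$, and the term $X_1^{kp}$ when $w=(-1,1)$. For (c), use the coordinates $X_0-X_1$ and $X_1$, and take $w=(-1,1)$. Every monomial then has $\chi(w)\le1-d<0$ if $r=0$, and $\chi(w)\le r-1-kp<0$ if $r\ge1$.

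\medskip
\noindent\textbf{Second case} ($n,d<p$ and $n(d+1)\ge2p-1$). Identify $\F_p^N$ with the space of polynomials $a=\sum X_iz^i$ of degree at most $n$. For two such polynomials put
$$\langle a,b\rangle=\sum_{i=0}^n(-1)^ia^{(i)}b^{(n-i)}.$$
This is a constant, as one sees by differentiating over $\Z$. Evaluating at $z=0$ and at $z=1$ shows that the matrix of the pairing is antidiagonal and invertible, both in the basis $z^i$ and in the basis $(z-1)^i$.

Let $\ell(\sum c_jz^j)=\sum_{p\mid j}c_j$. This linear form vanishes on the multiples of $z^p-1=(z-1)^p$. Define $f$ by
$$\langle f(a),b\rangle=\ell(a^db).$$

In the basis $(z-1)^i$, the term $X_{i_1}\cdots X_{i_d}$ can occur in $f_{n-i_0}$ only if $i_0+\dots+i_d\le p-1$. For $w_i=i-n/2$ this gives $\chi(w)\le p-1-n(d+1)/2<0$, which proves (c). In the basis $z^i$, the same term occurs if and only if $i_0+\dots+i_d\equiv0\pmod p$, because $d<p$. Then $\chi(x)\equiv-n/p$, which proves (a).

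For (b), put $h_0(i)=-w_{n-i}$, and $h_k(i)=w_i$ for $1\le k\le d$. Each $h_k$ has mean zero. We need indices with $\sum i_k\equiv0\pmod p$ and $\sum h_k(i_k)\ge0$. List the values of $h_k$ as $h_k^*(0)\ge\dots\ge h_k^*(n)$. Suppose that we have integers $0\le r_k\le n$ with
\begin{equation}\label{ranks}
\sum r_k\ge p-1,\qquad\sum h_k^*(r_k)\ge0.
\end{equation}
The set $\{i:h_k(i)\ge h_k^*(r_k)\}$ has at least $r_k+1$ elements, distinct modulo $p$. By the Cauchy--Davenport theorem, the sum of these $d+1$ sets is all of $\Z/p$. This supplies the indices.

To find the $r_k$ we use a standard coupling. Let $t$ be uniformly distributed on $[0,1]$. Form a list $\xi_0,\dots,\xi_d$ from copies of the pair $(t,1-t)$, together with one triple $(t,\{t+\frac12\},1-\{2t\})$ if $d+1$ is odd. Each $\xi_k$ is uniform, and the triple has sum $3/2$. Put $r_k=\lfloor N\xi_k\rfloor$. Almost surely a pair contributes $n$ to $\sum r_k$. The triple contributes an integer larger than $3N/2-3$, hence at least $3n/2-1$. So the integer $\sum r_k$ is at least $n(d+1)/2-1\ge p-3/2$, and hence at least $p-1$. Each $r_k$ is uniform on $\{0,\dots,n\}$, so $\sum h_k^*(r_k)$ has mean zero. Thus (\ref{ranks}) holds for some $t$.
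\end{proof}

\section{Mixed Characteristic and the Number Field Case}

\textit{Until Section \ref{conductor}, $K$ has characteristic $0$ and $p>0$.}

\subsection{Galois Invariant Norms}
Let $\alpha$ be a norm over a finite Galois extension $L/K$, invariant under the Galois group. For a finite extension $E/K$, let $\alpha_E$ be the norm over $E$ obtained by restricting $\alpha$ from $V_{\bar K}$ to $V_E$. Then $\alpha\le\alpha_E\le\alpha_K$.

\begin{lemma}\label{trace}
We have $\alpha_K\le e^{v(\mathfrak D)}\alpha_E$, where $\mathfrak D$ is the different of $E/K$. If $E/K$ is tamely ramified, then $\alpha_K=\alpha_E$.
\end{lemma}
\begin{proof}
Let $(b_i)$ and $(b_i^*)$ be bases of $E/K$ that are dual for the trace. For $y\in V_E$ we have $y=\sum b_i\Tr(b_i^*y)$. By invariance of $\alpha$, this gives $\alpha_K(y)\le\max|b_ib_i^*|\,\alpha(y)$. An integral basis yields the first claim, and the second claim for unramified extensions. A tame extension is an unramified one followed by adjoining an $m$-th root $\varpi$ of a uniformizer, with $p\nmid m$. For the latter step take $b_i=\varpi^i$ and $b_i^*=\varpi^{-i}/m$.
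\end{proof}

\begin{prop}\label{volume}
We have $\vol\alpha_K-\vol\alpha\le S_p(n)\,v(p)$.
\end{prop}

For $n=1$ this amounts to Le Borgne's optimal constant $1/(p-1)$ in the Ax--Sen--Tate theorem \cite{LeBorgne}. The proof descends through a $\Z_p$-extension with Tate's normalized traces \cite{Tate}. At each level we first enlarge the norm, in a way modelled on the saturation of lattices in \cite{GL}.

\begin{proof}
By Lemma \ref{trace} and continuity, we may replace $K$ by the completion of its maximal unramified extension, and then adjoin the $p$-th roots of unity. The absolute Galois group of $K$ now has cohomological dimension at most one \cite[II.3.3]{SerreCG}. So its characters with values in $\Z/p^j$ lift to $\Z/p^{j+1}$. Hence there is a $\Z_p$-extension $K=K_0\subset K_1\subset\cdots$ in which $K_1$ is generated by a $p$-th root of a uniformizer. It is totally ramified. Let $\sigma$ be a topological generator of its group. Put
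$$\Delta=\sigma-1,\qquad\omega_j=\frac{v(p)}{p^{j-1}(p-1)},\qquad r_j=\sum_{i=0}^n(i\bmod p^j).$$
Thus $\omega_j=v(\zeta-1)$ for a root of unity $\zeta$ of order $p^j$.

The first ramification jump of the cyclic extension $K_j/K$ is the same in the lower and upper numberings. The upper numbering passes to quotients \cite[IV.3]{SerreLF}, so this jump equals the jump of $K_1/K$. Therefore $v(\sigma\varpi/\varpi-1)=\omega_j$ for a uniformizer $\varpi$ of $K_j$. Expanding in powers of $\varpi$ gives
\begin{equation}\label{field}
|\Delta b|\le e^{-\omega_j}|b|\qquad(b\in K_j).
\end{equation}
Say that a norm $\gamma$ over $K_j$ has \emph{depth $a$} if $\gamma(\Delta y)\le e^{-a}\gamma(y)$ for all $y\in V_{K_j}$.

\begin{lemma}\label{step}
Let $j\ge1$ and $0\le a\le\omega_j$, and let $\gamma$ be a norm over $K_j$ of depth $a$. There is a norm $\gamma'\ge\gamma$ over $K_{j-1}$, of depth $\omega_j$, with $\vol\gamma'-\vol\gamma\le(\omega_j-a)r_j$.
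\end{lemma}

Assume the lemma. The norm $\alpha_{K_m}$ has depth $0$. Applying the lemma for $j=m,\dots,1$ produces a norm over $K$ that dominates $\alpha$, and hence dominates $\alpha_K$. As $\omega_j-\omega_{j+1}=v(p)/p^j$, we get
$$\vol\alpha_K\le\vol\alpha_{K_m}+\omega_mr_m+v(p)\sum_{j=1}^{m-1}\frac{r_j}{p^j}.$$
Tate shows that the valuation of the different of $LK_m/K_m$ tends to $0$ \cite[\S3.2, proof of Proposition 9]{Tate}. So $\vol\alpha_{K_m}\to\vol\alpha$ by Lemma \ref{trace}. Also $\omega_mr_m\to0$. Legendre's formula gives $\sum_{j\ge1}\{i/p^j\}=s_p(i)/(p-1)$, so that $\sum_{j\ge1}r_j/p^j=S_p(n)$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
Put $q=p^j$. For $a\le s\le\omega_j$ and $y\in V_{K_j}$, define
$$\gamma_s(y)=\max_{0\le i<q}e^{is}\gamma(\Delta^iy).$$
By (\ref{field}) and the rule $\Delta^i(by)=\sum_l\binom il\sigma^l(\Delta^{i-l}b)\Delta^ly$, we have $\gamma_s(by)\le|b|\gamma_s(y)$. Applying this to $b^{-1}$ gives equality. So $\gamma_s$ is a norm over $K_j$. It is continuous and non-decreasing in $s$, and $\gamma_a=\gamma$.

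All roots of $(1+T)^q-1$ have valuation at least $\omega_j$. Hence $\Delta^q=\sum_{i<q}c_i\Delta^i$ with $c_i\in\Z$ and $v(c_i)\ge(q-i)\omega_j$. It follows that $\gamma_s$ has depth $s$. If $s<\omega_j$, it also follows that $\gamma_s(\Delta^qy)<e^{-qs}\gamma_s(y)$ for $y\ne0$.

\medskip
\noindent\textbf{The volume.} Fix $s<\omega_j$. The space $\bigoplus_{t>0}\{\gamma_s\le t\}/\{\gamma_s<t\}$ has dimension $N$ over the graded field of $K_j$. The operator $\Delta$ induces on it an operator $D$ that sends degree $t$ to degree $e^{-s}t$. By (\ref{field}), $D$ is linear over the graded field, and we have just seen that $D^q=0$.

Choose a homogeneous Jordan basis for $D$, and lift it to a basis $y_0,\dots,y_n$, which is orthogonal for $\gamma_s$. Let $h_k$ be the largest $h$ such that $D^h$ does not kill the class of $y_k$. A chain of length $l$ contributes $\binom l2$ to $\sum h_k$. All chains have length at most $q$, so $\sum h_k\le r_j$ by convexity.

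We have $\gamma(\Delta^iy_k)\le\gamma_s(\Delta^iy_k)\le e^{-is}\gamma_s(y_k)$, and the last inequality is strict for $i>h_k$. So $\gamma_{s+\epsilon}(y_k)\le e^{h_k\epsilon}\gamma_s(y_k)$ for small $\epsilon>0$. By the definition of the volume as a minimum,
$$\vol\gamma_{s+\epsilon}\le\vol\gamma_s+\epsilon r_j.$$
Thus the continuous function $s\mapsto\vol\gamma_s$ has upper right derivative at most $r_j$ on $[a,\omega_j)$. Hence $\gamma'=\gamma_{\omega_j}$ satisfies the volume estimate.

\medskip
\noindent\textbf{Descent.} Let $P=\frac1p\Tr_{K_j/K_{j-1}}=\frac1p\sum_{i<p}\sigma^{iq/p}$. As a polynomial in $\Delta$, this is $\prod_\zeta(1+\Delta/(1-\zeta))$, where $\zeta$ runs over the roots of unity of order $q$. So the coefficient of $\Delta^i$ has valuation at least $-i\omega_j$. Therefore $P$ increases neither $\gamma'$ on $V_{K_j}$ nor the absolute value on $K_j$.

Let $\varpi$ be a uniformizer of $K_j$. For $p\nmid l$ we have $|P(\varpi^l)|<|\varpi^l|$, since $|\varpi^l|\notin|K_{j-1}|$. Write a non-zero vector as $y=\sum_{i=0}^{p-1}\varpi^iz_i$ with $z_i\in V_{K_{j-1}}$, and choose $i$ so that $\gamma'(\varpi^iz_i)$ is largest. In
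$$P(\varpi^{-i}y)=z_i+\sum_{l\ne i}P(\varpi^{l-i})z_l$$
the first term strictly dominates. So $\gamma'(y)=\max_i\gamma'(\varpi^iz_i)$. Hence an orthogonal basis for the restriction of $\gamma'$ to $V_{K_{j-1}}$ remains orthogonal over $K_j$. That is, $\gamma'$ is a norm over $K_{j-1}$.
\end{proof}

\subsection{The Bound and Its Slope}

\begin{thm}\label{wild}
If $K$ has characteristic $0$ and residue characteristic $p>0$, then
$$\delta(\varphi)\le C+(d-1)S_p(n)\,v(p).$$
\end{thm}
\begin{proof}
By Theorem \ref{potential}, there is a finite Galois extension $L/K$ over which some norm has $\iota=0$. The set of such norms is closed, convex and stable under the Galois group. So it contains an invariant norm $\alpha$.

The number $\|F\|_{\alpha_K}$ can be computed on vectors over tame extensions of $K$. There $\alpha_K$ and $\alpha$ agree, by Lemma \ref{trace}. Hence $\|F\|_{\alpha_K}\le\|F\|_\alpha$, and
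$$\nu(\varphi)\le\iota(\alpha_K)-\iota(\alpha)\le(d-1)(\vol\alpha_K-\vol\alpha).$$
Now apply Propositions \ref{volume} and \ref{rounding}.
\end{proof}

\begin{eg}\label{wildsharp}
Let $q=p^m$ be the least power of $p$ with $q\ge N$. Assume either that $N=q$, or that $d\equiv1\pmod q$ and $K$ contains the $q$-th roots of unity. Then there is a map $\varphi$ over $K$, with potential good reduction, such that $\delta(\varphi)\ge(d-1)S_p(n)\,v(p)$.
\end{eg}
\begin{proof}
Let $\theta=\pi^{1/q}$, and let $\zeta\in\bar K$ have order $q$. For $0\le i\le n$, let $i^*$ be obtained by reversing the $m$ digits of $i$ in base $p$, and put $\zeta_i=\zeta^{i^*}$. Identify $V$ with a subspace of $K(\theta)$ by $(X_i)\mapsto\sum X_i\theta^{i^*}$. The linear forms
$$Y_k=\sum_i(\zeta_i-1)^k\theta^{i^*}X_i\qquad(0\le k\le n)$$
are coordinates on $V_{\bar K}$. Let $\alpha=\max|Y_k|$. Its restriction $\alpha_K$ to $V$ is $|Y_0|=\max|\theta^{i^*}X_i|$. The Vandermonde determinant gives
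$$\vol\alpha_K-\vol\alpha=\sum_{l<i}v(\zeta_i-\zeta_l).$$
Write $i=\sum c_jp^j$ in base $p$. There are $c_jp^j$ integers $0\le l<i$ whose highest digit differing from that of $i$ is in position $j$. For each of them $\zeta_i/\zeta_l$ has order $p^{j+1}$, so $v(\zeta_i-\zeta_l)=v(p)/(p^j(p-1))$. Hence $\vol\alpha_K-\vol\alpha=S_p(n)v(p)$.

Suppose that $F\in W(K)$ is integral, with unit resultant, in the coordinates $Y_k$. Then $\iota(\alpha)=0$ and $\alpha(F(y))=\alpha(y)^d$. Let $\gamma$ be a norm over $K$ with $\|F\|_\gamma\le1$, and choose $B$ with $\alpha\le B\gamma$. Iterating $F$ gives $\alpha(y)^{d^k}\le B\gamma(y)^{d^k}$ for all $k$. So $\gamma\ge\alpha_K$, and (\ref{nu}) gives $\nu(\varphi)\ge(d-1)S_p(n)v(p)$. It remains to find such an $F$.

If $N=q$, then $V=K(\theta)$, and we take $F(y)=y^d$. The $q$ embeddings of $K(\theta)$ into $\bar K$ differ from the $Y_k$ by a unipotent integer matrix. In the coordinates given by these embeddings, $F$ raises each coordinate to the power $d$.

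In the other case, let $A=\mathrm{diag}(\zeta_i-1)$, an endomorphism of $V$ over $K$. Let $Q(y)=\prod_{l=0}^{q-1}Y_0((1+A)^ly)$. This is the norm form of $K(\theta)/K$ restricted to $V$, so it is defined over $K$. Take
$$F(y)=\sum_{k=0}^nQ(A^ky)^{(d-1)/q}A^ky.$$
We have $Y_k=Y_0\circ A^k$, and the characteristic polynomial of $A$ reduces to $T^N$. So in the coordinates $Y_k$, the matrix of $A$ is integral and reduces to the shift $(Y_0,\dots,Y_n)\mapsto(Y_1,\dots,Y_n,0)$. In particular $F$ is integral. Let $y\ne0$ be a vector over $\bar\kappa$ whose last non-zero coordinate is $Y_r(y)$. Then $y,Ay,\dots,A^ry$ are independent, $A^{r+1}y=0$, and $Q(A^ry)=Y_r(y)^q\ne0$. So the reduction of $F$ does not vanish at $y$, and the resultant is a unit.
\end{proof}

\subsection{Resultant and Conductor}\label{conductor}
Now let $K$ be a number field, or the function field of a curve over an algebraically closed field $k$. Summing the local quantities over the finite places gives a divisor $R_\varphi$ and a $\Q$-divisor $R^{\st}_\varphi$. The conductor $\mathfrak f_\varphi$ of \cite{STW1} is the reduced divisor with the same support as $R_\varphi$. Let $\mathfrak u_\varphi\le\mathfrak f_\varphi$ be the sum of the places at which $\varphi$ has no semi-stable presentation over $K$. For a number field, the degree of a place is the logarithm of its norm.

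\begin{cor}\label{global}
If $K$ is a function field whose characteristic is not a small prime, then
$$0\le\deg R_\varphi-\deg R_\varphi^{\st}\le d^nC\deg\mathfrak u_\varphi.$$
If $K$ is a number field, then
$$0\le\deg R_\varphi-\deg R_\varphi^{\st}\le d^nC\deg\mathfrak u_\varphi+d^n(d-1)[K:\Q]\sum_{p\ \mathrm{small}}S_p(n)\log p.$$
The coefficient $d^nC$ cannot be lowered over $k(t)$ or over $\Q$, even if an additive constant is allowed.
\end{cor}
\begin{proof}
Sum (\ref{stable}) over the places, using Theorems \ref{tame} and \ref{wild}. For the last claim, use the model of Example \ref{extremal}, which has potential good reduction everywhere. Over $\Q$, let $\pi$ be a large prime. Then $\deg R_\varphi=d^nC\log\pi$ and $\deg\mathfrak u_\varphi=\log\pi$. Over $k(t)$, let $\pi$ be a squarefree polynomial of large degree $M$. Then $\deg R_\varphi\ge d^nCM$ and $\deg\mathfrak u_\varphi\le M+1$.
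\end{proof}

The examples of \cite{STW1} show that the conductor alone does not bound the minimal resultant. By Corollary \ref{global}, the only obstruction is $R_\varphi^{\st}$, which depends only on the point that $\varphi$ defines in the moduli space. For maps with potential good reduction everywhere, the corollary is an unconditional inequality of Szpiro type with the optimal coefficient.

\section{A Question}
We have determined the supremum of $\delta(\varphi)$ exactly, except when $K$ has characteristic $0$ and $p$ is small. In that case it lies between two positive multiples of $v(p)$, by Theorems \ref{range} and \ref{wild}. Under the hypotheses of Example \ref{wildsharp} it is determined up to the additive constant $C$. We have not found the best slope for the remaining degrees.

\begin{question}
For a small prime $p$ and arbitrary $n$ and $d$, what is the least $s$ such that $\delta(\varphi)\le s\,v(p)+O(1)$ uniformly in $K$ and $\varphi$?
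\end{question}

\end{document}
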